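\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{geometry}

\def\CC{\mathbb{C}}
\def\DD{\mathbb{D}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\area{\operatorname{area}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Note}[theorem]{Note}
\newtheorem{Definition}[theorem]{Definition}

\title{Pad\'e Approximants Beyond Natural Boundaries:\\ Noise and Quasi-Analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast the residues of a Borel series $\sum A_k/(z-\zeta_k)$ must decay for its Pad\'e approximants to converge beyond a natural boundary, a problem going back to Gammel and Nuttall. For a decreasing bound $|A_k|=O(M_k)$, smaller than every power of $1/k$, we prove that convergence holds for all series exactly when $M_k^{1/k}\to0$. In particular quasi-analyticity is not sufficient. With arbitrarily weak independent noise in the residues, convergence in probability holds for all positions of the poles exactly when the class is quasi-analytic, that is, when $\sum k^{-2}\log(1/M_k)=\infty$. We apply the method to poles on the unit circle, where power-law decay is enough, and to noisy versions of Gammel's series.
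\end{abstract}

\section{Introduction}
\label{sec:intro}

The expansions that arise in small divisor problems often sum to functions with a natural boundary \cite{MS}. Analytic continuation stops at such a boundary. The Pad\'e approximants \cite{baker} are defined on both sides of it, and one would like to know whether their values on the far side can be trusted. The classical setting for this question is that of Borel, or Wolff--Denjoy, series \cite{Borel,RS}:
\begin{equation}
\label{eq:f}
f(z)=\sum_{k=1}^\infty\frac{A_k}{z-\zeta_k},\qquad |\zeta_k|\le 1,\qquad \sum_k|A_k|<\infty,
\end{equation}
with distinct poles $\zeta_k$. The poles may be dense on the unit circle, or even in the unit disk $\DD$, but the sum converges absolutely almost everywhere in $\CC$. The $n$th diagonal Pad\'e approximant $\pi_n$ is computed from the first $2n$ coefficients $c_j=\sum_kA_k\zeta_k^j$ of the expansion of $f$ at infinity. Under what conditions on the residues does $\pi_n$ converge to $f$ throughout the plane?

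We measure decay by a {\it majorant}: a sequence $1\ge M_1\ge M_2\ge\dots>0$ with $M_k=O(k^{-p})$ for every $p$. The series \eqref{eq:f} is {\it of class $M$} if $A_k=O(M_k)$. Two lines of earlier work frame the problem:
\begin{enumerate}
\item {\it Uniqueness.} Wolff \cite{Wolff} found a nonzero series \eqref{eq:f} whose coefficients $c_j$ all vanish. We call a class {\it quasi-analytic} if it contains no such series. Carleman \cite{Carleman} proved quasi-analyticity under sufficiently fast decay, and Beurling \cite{Beurling} under exponential decay. The sharp condition, due to Sibilev \cite{Sibilev}, is
\begin{equation}
\label{eq:QA}
\sum_{k=1}^\infty\frac{\log(1/M_k)}{k^2}=\infty .
\end{equation}
Without it, no method can recover every series of the class from its coefficients.

\item {\it Convergence.} Gammel and Nuttall \cite{GN} proved in 1973 that Pad\'e converges in measure beyond the natural boundary when $|\zeta_k|=1$ and $|A_k|\le C\exp(-k^{1+\gamma})$, $\gamma>0$. The same method covers any faster than geometric decay (compare \cite{Nuttall,Gonchar}), and we know of no general convergence theorem for slower decay. Led by questions of quasi-analyticity, Gammel \cite{Gammel} tested a series with residues of size about $\exp(-\sqrt k)$, and found numerically that Pad\'e still crosses the boundary. Marmi and Sauzin \cite[\S5.1]{MS} note that this is not covered by \cite{GN}, and suggest that the proof might be adapted.
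\end{enumerate}

We find that there are two sharp thresholds. If convergence is required for {\it every} series of the class, then faster than geometric decay is necessary (Theorem \ref{T:sure}). This is so even for positive residues and poles at roots of unity. If instead the residues carry independent noise, however weak, then Pad\'e converges in probability for all positions of the poles precisely when \eqref{eq:QA} holds (Theorem \ref{T:main}). Thus, with noise, Pad\'e performs quasi-analytic continuation in every class in which such continuation exists. Under a slightly stronger condition, which allows exponential decay at any rate, the convergence holds almost surely and almost everywhere (Theorem \ref{T:as}).

The usual convergence proofs estimate the Pad\'e denominator as though its zeros could be anywhere. This loses a factor $C^n$, which only faster than geometric decay can absorb. Our approach uses the fact that the squared denominator at $\zeta_k$ is, up to an explicit factor, the derivative of the Pad\'e error with respect to $A_k$. Averaging over $A_k$ bounds this derivative with no loss in $n$. What remains is an extremal problem for polynomials, which we solve by potential theory.

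Section \ref{sec:examples} presents two explicit mechanisms by which Pad\'e can fail. Section \ref{sec:extremal} relates the Pad\'e error to extremal polynomials. The general theorems are proved in Section \ref{sec:theorems}. Section \ref{sec:applications} treats poles on the unit circle, including Gammel's series, and Section \ref{sec:conclusions} lists what remains open.

\section{Explicit Examples of Pad\'e Breakdown}
\label{sec:examples}

We begin with two constructions, each of which will account for one of the thresholds. Recall that a Pad\'e denominator of order $n$ is a polynomial $Q\not\equiv0$ of degree at most $n$ with
\begin{equation}
\label{eq:orth}
\sum_kA_k\,Q(\zeta_k)\,\zeta_k^j=0,\qquad 0\le j<n .
\end{equation}
The numerator is $P(z)=\sum_kA_k(Q(z)-Q(\zeta_k))/(z-\zeta_k)$, so that $Qf-P=O(z^{-n-1})$. The quotient $\pi_n=P/Q$ does not depend on the choice of $Q$.\footnote{Gammel and Nuttall expand $F(x)=\sum A_k/(1-\zeta_kx)$ at $x=0$. The two conventions are related by $f(z)=z^{-1}F(1/z)$ and $\pi_n(z)=z^{-1}[n-1/n]_F(1/z)$. In ours, the far side of the unit circle is $\DD$.} A rational function of degree at most $n$ which differs from $f$ by $O(z^{-2n-1})$ equals $\pi_n$. If $\pi_n$ has degree exactly $n$, then \eqref{eq:orth} has no solution of lower degree, so $\det(c_{i+j})_{i,j=0}^{n-1}\ne0$. In that case the monic $Q$, and with it $P$, depend continuously on $c_0,\dots,c_{2n-1}$.

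\subsection{Spurious Poles from a Ring of Small Residues}
\label{sec:ring}

A ring of $N$ very small residues, suitably tuned, makes Pad\'e place almost $N$ spurious poles at the center of the disk. Put $\omega=e^{2\pi i/3}$.

\begin{proposition}
\label{P:ring}
Let $R(z)=\sum_{k=1}^mA_k/(z-\zeta_k)$, where $m\ge3$, $A_k>0$, and the $\zeta_k$ are roots of unity. There are $C$ and $N_0$, depending only on $R$, with the following property. Suppose that $N\ge N_0$, that $\zeta_k^N=1$ for $k\le m$, and that $0<\mu\le1$. Then we can add to $R$ simple poles at the $N$ roots of $z^N=\omega$, with residues in $(0,\mu N^{-2}]$, so that the approximant of order $n=m+N-1$ of the new function $\tilde R$ has degree exactly $n$, and
\begin{equation}
\label{eq:ring}
|\tilde R(z)-\pi_n(z)|\ge C^{-1}\mu\,N^{-2m-1}|z|^{2m-3-N},\qquad z\in\DD .
\end{equation}
\end{proposition}

\begin{proof}
By trigonometric Hermite interpolation there is a Laurent polynomial $V$, with powers between $-m$ and $m$ and real on the unit circle, such that
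$$V(\zeta_k)=0,\qquad i\zeta_kV'(\zeta_k)=\frac1{\sqrt3\,A_k},\qquad k\le m .$$
Let $\eta=\mu N^{-2m-1}$, and define
$$U(z)=(3+z^{m-2}+z^{2-m})\prod_{k=1}^m(z-\zeta_k)(z^{-1}-\bar\zeta_k)+\eta V(z),
\qquad
S(z)=\frac{\eta\,\omega^2}{z^{N+1}(z^N-\omega)\,U(z)} .$$
The powers in $U$ run from $2-2m$ to exactly $2m-2$. For $N\ge2m$ the denominator of $S$ is therefore a polynomial of degree $2N+2m-1=2n+1$.

The first term of $U$ has a double zero at $\zeta_k$. Since $1-\omega=i\sqrt3\,\omega^2$, the function $S$ has a simple pole there with residue $A_k$. Now let $\zeta^N=\omega$. Then $\sqrt3=|\zeta^N-\zeta_k^N|\le N|\zeta-\zeta_k|$, so the first term of $U(\zeta)$ is at least $3^mN^{-2m}$. Hence $U(\zeta)\ge N^{-2m}$ for large $N$, and $S$ has a simple pole at $\zeta$ with residue $\eta/(NU(\zeta))\in(0,\mu N^{-2}]$.

Let $\tilde R$ be the sum of the principal parts of $S$ at these $n+1$ poles. Then $\tilde R-S$ has degree exactly $n$, and $S=O(z^{-2n-1})$. Thus $\pi_n=\tilde R-S$. The bound $|U(z)|\le C|z|^{2-2m}/2$ in $\DD$ gives \eqref{eq:ring}.
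\end{proof}

\subsection{A Series That Is Invisible from Infinity}
\label{sec:wolff}

The second obstruction is a loss of information, and noise cannot remove it. We use an infinite product of a type going back to Beurling \cite{Beurling}; see also \cite{RS,Sibilev}.

\begin{proposition}
\label{P:wolff}
Let $M$ be a majorant for which \eqref{eq:QA} fails. There are distinct $\zeta_k\in\DD$ with $|\zeta_k|\to1$, numbers $\beta_k=O(M_k)$, and a zero-free meromorphic function $g$ in $\DD$, such that
\begin{equation}
\label{eq:wolff}
p(z)g(z)=\sum_k\frac{\beta_k\,p(\zeta_k)}{z-\zeta_k}
\end{equation}
for every polynomial $p$ and every $z\in\DD\setminus\{\zeta_k\}$.
\end{proposition}

\begin{proof}
For $j\ge1$ define $\delta_j$ by $2^{j-1}\delta_j=j+\log(1/M_{2^{j+1}})$. Since $M$ is monotone and \eqref{eq:QA} fails, $\sum\delta_j<\infty$. Put
$$r_j=\exp\Big(-\sum_{i>j}\delta_i\Big),\qquad g_J(z)=\prod_{j=0}^J\Big(1-(z/r_j)^{2^j}\Big)^{-1},\qquad g=\lim_{J\to\infty}g_J .$$
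As $r_j\uparrow1$, the product converges in $\DD$ and has no zeros. Label the poles on $|z|=r_j$ by $2^j\le k<2^{j+1}$.

Let $\beta_{k,J}$ be the residue of $g_J$ at such a pole, with $j\le J$. The $j$th factor contributes $r_j2^{-j}\le1$ to its modulus. For $i<j$ we have $|\zeta_k/r_i|^{2^i}\ge e/M_{2^{i+2}}$, so the $i$th factor has modulus at most $M_{2^{i+2}}\le1$. For $i>j$ we have $|\zeta_k/r_i|^{2^i}\le e^{-2i}$, and these factors together have modulus at most $2$. It follows that $\beta_{k,J}$ has a limit $\beta_k$ as $J\to\infty$. Keeping the factor $i=j-1$, we also get $|\beta_{k,J}|\le2M_{2^{j+1}}\le2M_k$ for $k\ge2$.

For large $J$ the function $pg_J$ vanishes at infinity, so it is the sum of its principal parts. Dominated convergence gives \eqref{eq:wolff}.
\end{proof}

The choice $p(\zeta)=(z-\zeta)\zeta^j$ shows that $\sum_k\beta_k\zeta_k^j=0$ for all $j$. So adding $\beta_k$ to the residues changes a series by $g$ inside the disk, and changes none of its Pad\'e approximants.

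\section{Pad\'e and Extremal Polynomials}
\label{sec:extremal}

\subsection{The Error Formula and the Classical Estimate}
\label{sec:classical}

Let $p$ be a polynomial of degree at most $n$. Applying \eqref{eq:orth} to $(p(z)-p(\zeta))/(z-\zeta)$ gives the standard identity
\begin{equation}
\label{eq:error}
p(z)Q(z)\big(f(z)-\pi_n(z)\big)=\sum_k\frac{A_k\,p(\zeta_k)Q(\zeta_k)}{z-\zeta_k},
\end{equation}
valid wherever \eqref{eq:f} converges absolutely. We will also use the bound
\begin{equation}
\label{eq:weak}
\area\Big\{z:\ \sum_k\frac{|\beta_k|}{|z-\zeta_k|}>t\Big\}\le\frac{4\pi}{t^2}\Big(\sum_k|\beta_k|\Big)^2 .
\end{equation}
To prove it, integrate the sum over this set $X$, and use that the area integral of $|z-\zeta|^{-1}$ over $X$ is at most $2\sqrt{\pi\area X}$.

The classical argument \cite{Nuttall,GN} now runs as follows. Fix $L\ge1$ and $0<\delta<1$, and take $p(z)=\prod_{k\le n}(z-\zeta_k)$. Normalize $Q$ as a product of factors $z-w$ with $|w|\le2L$ and factors $1-z/w$ with $|w|>2L$. Then $|pQ|\le(6L)^n$ on $\overline\DD$. By P\'olya's inequality, a monic polynomial of degree $d$ exceeds $\delta^d$ in modulus outside a set of area $\pi\delta^2$. So $|pQ|\ge2^{-n}\delta^{2n}$ in $|z|\le L$, outside such a set. With \eqref{eq:error} and \eqref{eq:weak} this yields
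\begin{equation}
\label{eq:classical}
|f(z)-\pi_n(z)|\le\frac1\delta\Big(\frac{12L}{\delta^2}\Big)^n\sum_{k>n}|A_k|
\end{equation}
for $|z|\le L$, outside a set of area $5\pi\delta^2$.

\subsection{The Pad\'e Error with Noisy Residues}
\label{sec:noise}

\begin{Definition}
\label{D:noisy}
A {\it noisy series} is a series \eqref{eq:f} with fixed poles and independent random residues, whose distributions have no atoms, such that the numbers
$$b_k:=\sup_{w\in\CC}\ \EE\,\frac{|A_k|}{|A_k-w|^{1/2}}$$
are summable. A point $z\notin\{\zeta_k\}$ is {\it regular} if $\sum_kb_k|z-\zeta_k|^{-1/2}<\infty$. At such a point we set
\begin{equation}
\label{eq:Lambda}
\Lambda_n(z):=\inf\Big\{\sum_k\frac{b_k\,|p(\zeta_k)|}{|z-\zeta_k|^{1/2}}\ :\ \deg p\le n,\ p(z)=1\Big\} .
\end{equation}
\end{Definition}

\begin{Note}
\label{N:noise}
\begin{enumerate}
\item The basic example is $A_k=a_k\xi_k$, where the $a_k\neq0$ are fixed, $\sum|a_k|^{1/2}<\infty$, and the $\xi_k$ are independent copies of a variable $\xi$ with
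$$\kappa:=\sup_w\EE\big[(1+|\xi|)\,|\xi-w|^{-1/2}\big]<\infty .$$
We call such a $\xi$ {\it admissible}. Then $b_k\le\kappa|a_k|^{1/2}$. A uniform random phase is admissible, and so is a real or complex Gaussian. So is a variable uniform on $[1-\epsilon,1+\epsilon]$, for any $\epsilon>0$.

\item The function $\Lambda_0(z)=\sum b_k|z-\zeta_k|^{-1/2}$ is locally integrable, so almost every point is regular. Since $\EE|A_k|^{1/2}\le b_k$, almost surely $\sum|A_k|<\infty$, and \eqref{eq:f} almost surely converges absolutely at a given regular point.

\item $\Lambda_n(z)$ is nonincreasing in $n$. For $|z|>1$ the choice $p(\zeta)=(\zeta/z)^n$ gives $\Lambda_n(z)\le|z|^{-n}\Lambda_0(z)$. Only the points $|z|\le1$ will need further work.
\end{enumerate}
\end{Note}

The next estimate replaces \eqref{eq:classical}. The idea of averaging a fractional power over a rank-one parameter comes from the work of Aizenman and Molchanov on Anderson localization \cite{AM}.

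\begin{proposition}
\label{P:noise}
Let $z$ be a regular point of a noisy series, and let $n\ge1$. Then
\begin{equation}
\label{eq:upper}
\EE\,|f(z)-\pi_n(z)|^{1/2}\le2\Lambda_n(z) .
\end{equation}
Moreover, let $h_k=\sup_w\EE|A_k-w|^{-1/2}$, and let $(\lambda_k)$ be a summable sequence with $\sum_k\lambda_kp(\zeta_k)=p(z)$ whenever $\deg p\le n$. Then
\begin{equation}
\label{eq:lower}
\EE\,|f(z)-\pi_n(z)|^{-1/2}\le2\sum_kh_k\,|\lambda_k|\,|z-\zeta_k|^{1/2} .
\end{equation}
\end{proposition}

\begin{proof}
On polynomials in $\zeta$ of degree at most $n$, consider the symmetric bilinear form
$$\langle p,q\rangle=\sum_k\frac{A_k}{z-\zeta_k}\,p(\zeta_k)q(\zeta_k).$$
Let $\Delta$ be the Gram determinant of $(\zeta-z)^j$, $0\le j\le n$, and let $\Delta'$ be that of $(\zeta-z)^j$, $1\le j\le n$. Each residue enters the Gram matrices through a term of rank one. Therefore $\Delta$ and $\Delta'$ are affine functions of each $A_k$ separately.

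Fix the $A_k$ with $k>n+1$. By the Cauchy--Binet formula, the coefficient of $A_1\cdots A_{n+1}$ in $\Delta$ is a nonzero multiple of a squared Vandermonde determinant. A nonzero polynomial in independent variables without atoms is almost surely nonzero, so $\Delta\ne0$ almost surely. The coefficient of $A_1\cdots A_n$ shows in the same way that $\Delta'\ne0$ almost surely.

Since $\Delta'\neq0$, there is a unique $Q$ of degree at most $n$ such that $Q(z)=1$ and $\langle Q,q\rangle=0$ whenever $q(z)=0$. Taking $q=(z-\zeta)\zeta^j$ shows that $Q$ satisfies \eqref{eq:orth}. Write $S=f(z)-\pi_n(z)$. By \eqref{eq:error},
\begin{equation}
\label{eq:S}
S=\langle Q,p\rangle\qquad\text{whenever }\deg p\le n\text{ and }p(z)=1 .
\end{equation}
The coefficient vector of $Q$ in the basis $(\zeta-z)^j$ begins with $1$, and the Gram matrix maps it to $(S,0,\dots,0)$. Cramer's rule gives $S=\Delta/\Delta'$.

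We compute $\partial S/\partial A_k$ in two ways. First, $S=\langle Q,Q\rangle$, and the polynomial $\partial Q/\partial A_k$ vanishes at $z$, so it is orthogonal to $Q$. Second, $S$ is a quotient of affine functions of $A_k$. We obtain
$$\frac{Q(\zeta_k)^2}{z-\zeta_k}=\frac{\partial S}{\partial A_k}=S\Big(\frac1{A_k-u_k}-\frac1{A_k-v_k}\Big).$$
Here $u_k,v_k\in\CC\cup\{\infty\}$ are the zeros of $\Delta$ and $\Delta'$ as functions of $A_k$. They depend only on the other residues. Thus
\begin{equation}
\label{eq:Q}
|Q(\zeta_k)|\le|S|^{1/2}|z-\zeta_k|^{1/2}\,Y_k,\qquad Y_k:=|A_k-u_k|^{-1/2}+|A_k-v_k|^{-1/2} .
\end{equation}
Conditioning on the other residues gives $\EE(|A_k|Y_k)\le2b_k$ and $\EE Y_k\le2h_k$.

Insert \eqref{eq:Q} in \eqref{eq:S} and divide by $|S|^{1/2}$. For every fixed $p$ allowed in \eqref{eq:Lambda},
$$|S|^{1/2}\le\sum_k\frac{|A_k|\,Y_k\,|p(\zeta_k)|}{|z-\zeta_k|^{1/2}} .$$
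Taking expectations and then the infimum over $p$ proves \eqref{eq:upper}. Inserting \eqref{eq:Q} in $1=\sum_k\lambda_kQ(\zeta_k)$ gives $|S|^{-1/2}\le\sum_k|\lambda_k||z-\zeta_k|^{1/2}Y_k$, which proves \eqref{eq:lower}.
\end{proof}

\section{Mathematical Theory of Quasi-Analytic Continuation by Pad\'e}
\label{sec:theorems}

We can now identify the two thresholds. The first follows by repeating the construction of Section \ref{sec:ring}. For the second, Proposition \ref{P:noise} reduces the problem to deciding when $\Lambda_n(z)\to0$.

{\bf Notation.} Throughout, $M$ is a majorant, so that $\sum_kM_k^s<\infty$ for every $s>0$. We put $M_0=1$ and
$$\ell_j=\tfrac1{10}\log(1/M_{2^j}),\qquad t_j=3^{-j}e^{-\ell_j}.$$
Convergence in measure refers to area on bounded subsets of $\CC$.

\begin{theorem}
\label{T:sure}
The approximants $\pi_n$ converge in measure to $f$ for every series of class $M$ if and only if $M_k^{1/k}\to0$.

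If $\rho:=\limsup M_k^{1/k}>0$, there is a series with $0<A_k\le M_k$, whose poles are roots of unity and are dense on the circle, for which a subsequence of $\pi_n$ tends to $\infty$ uniformly on compact subsets of $|z|<\rho$.
\end{theorem}

\begin{proof}
If $M_k^{1/k}\to0$, convergence follows from the classical estimate \eqref{eq:classical}. Suppose $\rho>0$, and choose $0<\rho_j<\rho$ with $\rho_j\uparrow\rho$. We build $f$ in widely separated blocks, as is done in the known divergence examples inside the domain of analyticity \cite{Wallin,Lubinsky,Rakhmanov}. Let $R_0$ have residue $M_3$ at each cube root of unity.

Suppose $R_{j-1}$ has been constructed and has $m$ poles. Let $k\to\infty$ along a sequence with $M_k^{1/k}\to\rho$. Let $N$ be the largest common multiple of the orders of the existing roots of unity for which $m+N\le k$. Apply Proposition \ref{P:ring} with $\mu=M_{m+N}\ge M_k$. The new residues satisfy the required bounds, and their sum is at most $1/N$.

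Since $k-N$ is bounded, $\liminf\mu^{1/N}\ge\rho>\rho_j$. The right side of \eqref{eq:ring} therefore tends to infinity uniformly on $|z|\le\rho_j$, while $|\tilde R|\le\sum_iM_i/(1-\rho_j)$ there. Choosing $N=N_j$ large, we obtain a function $R_j=\tilde R$ and an order $n_j$ whose approximant has degree exactly $n_j$ and satisfies $|1/\pi_{n_j}|<1/j$ on $|z|\le\rho_j$.

The numerator of this approximant has no zero in $|z|\le\rho_j$. By continuity there is $\delta_j>0$ such that the inequality survives any change of at most $\delta_j$ in each coefficient $c_i$. At stage $j\ge2$ we also require $1/N_j\le2^{-j}\min_{i<j}\delta_i$. The residues added after stage $j$ then sum to at most $\delta_j$. So $f=\lim R_j$ satisfies $|\pi_{n_j}|>j$ on $|z|\le\rho_j$ for every $j$. Its poles are dense on the circle because $N_j\to\infty$.
\end{proof}

In particular, Pad\'e can fail in each of the quasi-analytic classes $M_k=e^{-ck}$. For noisy series we need a quantitative form of quasi-analyticity. We obtain it by passing smallness from one partial sum to the previous one, in the manner of the uniqueness theorems of \cite{Beurling,Sibilev}.

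\begin{proposition}
\label{P:small}
Let $g(w)=\sum_{k\ge0}\beta_k/(w-\zeta_k)$, with $|\zeta_k|\le1$, and suppose that
$$\sum_{k\ge0}|\beta_k|M_k^{-1/5}\le1,\qquad\sum_{k\ge0}\beta_k\zeta_k^l=0\quad(0\le l<n).$$
If $0\le i<J$ and $2^{-n}\le t_J$, then, with $C$ depending only on $M$,
\begin{equation}
\label{eq:small}
\area\{|g|>2t_i\}\le4\pi\exp\Big(-\sum_{j=i}^{J-1}\frac{\ell_{j+1}-\ell_j}{2^j}\Big)+C\,2^{-i} .
\end{equation}
\end{proposition}

\begin{proof}
We first recall a length-area inequality of Carleman's type \cite{Carleman18}. If $r$ is rational of degree at most $d$, and $r(\infty)=0$, then
\begin{equation}
\label{eq:area}
\area\{|r|>T\}\le(t/T)^{2/d}\area\{|r|>t\},\qquad0<t\le T .
\end{equation}
Indeed, assume $r\not\equiv0$, and let $u=\log|r|$ and $\alpha(s)=\area\{u>s\}$. On a noncritical level curve $\Gamma=\{u=s\}$ we have $\int_\Gamma|\nabla u|=2\pi\deg r$ and $\int_\Gamma|\nabla u|^{-1}=-\alpha'(s)$. The isoperimetric and Cauchy--Schwarz inequalities give
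$$4\pi\alpha(s)\le\operatorname{length}(\Gamma)^2\le-2\pi d\,\alpha'(s),$$
and \eqref{eq:area} follows by integration.

Let $g_j$ be the sum of the terms of $g$ with $k<2^j$. It has degree at most $2^j$. The moduli of the omitted residues sum to at most $M_{2^j}^{1/5}=e^{-2\ell_j}$. By \eqref{eq:weak} and the rapid decay of $M$,
$$\eta_j:=\area\{|g-g_j|>t_j\}\le4\pi\,9^jM_{2^j}^{1/5}=O(2^{-j}).$$
Put $X_j=\area\{|g|>2t_j\}$. Since $3t_{j+1}/t_j=e^{-(\ell_{j+1}-\ell_j)}\le1$, inequality \eqref{eq:area} gives
\begin{align*}
X_j&\le\area\{|g_{j+1}|>t_j\}+\eta_{j+1}\\
&\le e^{-(\ell_{j+1}-\ell_j)/2^j}\area\{|g_{j+1}|>3t_{j+1}\}+\eta_{j+1}\\
&\le e^{-(\ell_{j+1}-\ell_j)/2^j}X_{j+1}+2\eta_{j+1}.
\end{align*}
The moment conditions give $g(w)=w^{-n}\sum_k\beta_k\zeta_k^n/(w-\zeta_k)$. Hence $|g(w)|\le2^{-n}\le t_J$ for $|w|\ge2$, and $X_J\le4\pi$. Iterating from $j=J-1$ down to $j=i$ proves \eqref{eq:small}.
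\end{proof}

\begin{Definition}
A noisy series is {\it of class $M$} if $b_k=O(M_k^{1/2})$. This includes $A_k=a_k\xi_k$ with $0<|a_k|\le M_k$ and $\xi$ admissible. Its {\it exceptional set} is
$$\mathcal E=\{\zeta_k\}\cup\big\{z:\ |z-\zeta_k|<M_k^{1/2}\text{ for infinitely many }k\big\}.$$
\end{Definition}

The set $\mathcal E$ is not random. It lies in the closure of the poles, and it has Hausdorff dimension zero because $\sum M_k^s<\infty$ for all $s>0$.

\begin{theorem}
\label{T:main}
\begin{enumerate}
\item Suppose that $M$ satisfies \eqref{eq:QA}. Then for every noisy series of class $M$, with any poles,
$$\EE\,|f(z)-\pi_n(z)|^{1/2}\to0\qquad\text{for every }z\in\CC\setminus\mathcal E .$$
The integral of this expectation over any bounded set also tends to zero.

\item Suppose that \eqref{eq:QA} fails. Take the poles of Proposition \ref{P:wolff} and $A_k=M_k\xi_k$, with any admissible $\xi$. Then for each $z\in\DD\setminus\{\zeta_k\}$ there is $C_z<\infty$ such that
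$$\PP\big(|f(z)-\pi_n(z)|\le\delta\big)\le C_z\,\delta^{1/2}\qquad\text{for all }n\ge1\text{ and }\delta>0 .$$
In particular, no subsequence of $\pi_n(z)$ converges to $f(z)$ in probability.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Let $z\notin\mathcal E$. Then $w_k:=b_k|z-\zeta_k|^{-1/2}=O(M_k^{1/4})$, so $z$ is regular. By \eqref{eq:upper} and Note \ref{N:noise}, it suffices to prove that $\Lambda_n(z)\to0$ when $|z|\le1$.

Suppose that $\Lambda:=\lim\Lambda_n(z)>0$. Then $|p(z)|\le\Lambda^{-1}\sum_kw_k|p(\zeta_k)|$ for every polynomial $p$. By the Hahn--Banach theorem in $\ell^1$, there are numbers $\beta_k$ with $|\beta_k|\le w_k/\Lambda$ such that $p(z)=\sum_{k\ge1}\beta_kp(\zeta_k)$ for every $p$. Put $\zeta_0=z$ and $\beta_0=-1$, and let
$$g(w)=\sum_{k\ge0}\frac{\beta_k}{w-\zeta_k},\qquad B=\sum_{k\ge0}|\beta_k|M_k^{-1/5} .$$
The sum $B$ is finite, since its terms are $O(M_k^{1/20})$. All the moments $\sum_{k\ge0}\beta_k\zeta_k^l$ vanish, so Proposition \ref{P:small} applies to $g/B$ for all $i<J$.

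Summation by parts gives
$$\sum_{j=i}^{J-1}\frac{\ell_{j+1}-\ell_j}{2^j}\ \ge\ \sum_{j=i+1}^J\frac{\ell_j}{2^j}-\frac{\ell_i}{2^i}.$$
By \eqref{eq:QA} and the monotonicity of $M$, the right side tends to infinity with $J$. Hence $\area\{|g|>2Bt_i\}\le C2^{-i}$. Letting $i\to\infty$, we find that $g=0$ almost everywhere. But $g$ is locally integrable, and its distributional derivative $\bar\partial g=\pi\sum_{k\ge0}\beta_k\delta_{\zeta_k}$ has mass $-\pi$ at $z$. This contradiction shows that $\Lambda=0$.

The integrated statement follows by dominated convergence, with dominating function $2\Lambda_0$.

2. The point $z$ lies at a positive distance from the poles, so it is regular. By \eqref{eq:wolff}, the sequence $\lambda_k=\beta_k/((z-\zeta_k)g(z))$ can be used in \eqref{eq:lower} for every $n$. Since $h_k\le\kappa M_k^{-1/2}$ and $\lambda_k=O(M_k)$, the right side of \eqref{eq:lower} is finite and independent of $n$. Markov's inequality completes the proof.
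\end{proof}

Under \eqref{eq:QA}, the integrated statement gives a fixed subsequence along which, almost surely, $\pi_n\to f$ almost everywhere. A little more decay gives this for the full sequence.

\begin{theorem}
\label{T:as}
Let $M_k=\exp(-ck/\log(k+2))$, with $c>0$, and let $f$ be a noisy series of class $M$. Then almost surely, for almost every $z\in\CC$, the error $f(z)-\pi_n(z)$ tends to zero faster than every power of $1/n$.
\end{theorem}

\begin{proof}
By \eqref{eq:upper}, Note \ref{N:noise}, the Borel--Cantelli lemma and Fubini's theorem, it suffices to show that $\Lambda_n(z)$ decays faster than every power for almost every $z\in\overline\DD$. For such $z$, the Cauchy--Schwarz inequality gives $\Lambda_n(z)\le C\sigma_n(z)$, where
$$\sigma_n(z)^2=\min\Big\{\sum_k\frac{M_k^{1/2}|p(\zeta_k)|^2}{|z-\zeta_k|^2}\ :\ \deg p\le n,\ p(z)=1\Big\}.$$
We realize $\sigma_n^2$ as the variance of an auxiliary Gaussian series.

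Let $\Pi$ be the orthogonal projection of $\ell^2$ onto the orthogonal complement of the vectors $(M_k^{1/4}\zeta_k^l)_k$, $0\le l<n$. Let $e_k$ be the coordinate vectors, and let $\chi_m$ be independent standard complex Gaussians. Define
$$\gamma_k=\sum_m\chi_m(\Pi e_k)_m,\qquad\beta_k=M_k^{1/4}\gamma_k,\qquad g(w)=\sum_{k\ge1}\frac{\beta_k}{w-\zeta_k}.$$
For $v\in\ell^1$, the sum $\sum_kv_k\gamma_k$ is a centered complex Gaussian of variance $\|\Pi v\|^2$. This has three consequences. First, $\sum_k\beta_k\zeta_k^l=0$ almost surely for $l<n$. Second, $\EE|\gamma_k|\le1$, so with probability at least $3/4$,
\begin{equation}
\label{eq:event}
\sum_k|\beta_k|M_k^{-1/5}\le B:=4\sum_kM_k^{1/20}.
\end{equation}
Third, take $v_k=M_k^{1/4}/(z-\zeta_k)$, which is summable for almost every $z$. Writing $p(\zeta)=1-(z-\zeta)q(\zeta)$ with $\deg q<n$, we see that $g(z)$ has variance $\sigma_n(z)^2$.

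If $\sigma_n(z)>4Bt_i$, then $|g(z)|>2Bt_i$ with probability at least $e^{-1/4}>3/4$. This event and \eqref{eq:event} therefore occur together with probability at least $1/2$. On the event \eqref{eq:event}, Proposition \ref{P:small} applies to $g/B$. By Fubini's theorem, $\area\{\sigma_n>4Bt_i\}$ is at most twice the right side of \eqref{eq:small}, provided that $i<J$ and $2^{-n}\le t_J$.

For the present majorant, $\ell_j$ is asymptotic to a positive multiple of $2^j/j$. So there is $\theta>0$ with $(\ell_{j+1}-\ell_j)/2^j\ge\theta/j$ for all large $j$. For a large integer $s$, choose $i=3s$, $J=2^s$ and $n=n_s:=2^J$. Then $2^{-n}\le t_J$ and $t_i\le\exp(-4^s)$, and therefore
$$\area\{\sigma_{n_s}>4B\exp(-4^s)\}\le8\pi\,(3s/2^s)^{\theta}+2C\,8^{-s}.$$
The right side is summable in $s$. Hence, for almost every $z$, we have $\sigma_{n_s}(z)\le4B\exp(-4^s)$ for all large $s$. If $n_s\le n<n_{s+1}$, then $\sigma_n\le\sigma_{n_s}$ and $4^s\ge\frac12(\log n)^2$. Thus $\Lambda_n(z)=O\big(\exp(-\frac12(\log n)^2)\big)$.
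\end{proof}

\begin{Note}
\begin{enumerate}
\item Theorems \ref{T:main} and \ref{T:as} assume nothing about the separation or distribution of the poles. The poles may be dense in $\DD$, as in Borel's theory of monogenic functions \cite{Borel}. Pad\'e then converges in a region where $f$ is nowhere analytic.

\item Take the divergent series of Theorem \ref{T:sure} for $M_k=e^{-ck}$. Multiply its residues by independent factors uniform on $[1-\epsilon,1+\epsilon]$. By Theorem \ref{T:as}, for every $\epsilon>0$ this almost surely restores convergence almost everywhere.
\end{enumerate}
\end{Note}

\section{Applications}
\label{sec:applications}

Condition \eqref{eq:QA} is needed only because the poles are allowed to lie anywhere in the disk. When their location is known, we can insert explicit polynomials in \eqref{eq:Lambda} and treat much slower decay.

\subsection{Poles on the Unit Circle}

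This is the setting of Gammel and Nuttall. Here the two sides of the series determine each other for all summable residues; see for instance \cite{ST}. We use bounded polynomials which are small at the first $m$ poles. Similar polynomials appear in the work of Borichev, Kononova and Sodin on the Szeg\H{o} minimum problem \cite{BKS}, who credit the idea to Denisov.

\begin{Corollary}
\label{C:circle}
Let $f$ be a noisy series with $|\zeta_k|=1$, and let $0<\rho<1$. If $m,j\ge1$ are integers and $n\ge emj\,(j+\log(emj))$, then
\begin{equation}
\label{eq:circle}
\sup_{|z|\le\rho}\EE\,|f(z)-\pi_n(z)|^{1/2}\le C_\rho\Big(e^{-j}\sum_kb_k+\sum_{k>m}b_k\Big).
\end{equation}
In particular, let $A_k=a_k\xi_k$ with $a_k\ne0$ and $\xi$ admissible. If $\sum|a_k|^{1/2}<\infty$, then $\pi_n(z)\to f(z)$ in probability for every $z$ with $|z|\ne1$. If $a_k=O(k^{-p})$ for some $p>4$, the convergence at each such $z$ is almost sure.
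\end{Corollary}

\begin{proof}
Put $r=1-1/(emj)$ and
$$H(w)=\Big(1+\frac1{mj}\sum_{k\le m}\frac{\zeta_k+w}{\zeta_k-w}\Big)^{-j}.$$
Each fraction has positive real part in $\DD$. Hence $|H|\le1$ in $\DD$, and $|H(r\zeta_k)|\le(mj(1-r))^j=e^{-j}$ for $k\le m$. Also $|H(rz)|\ge\exp(-2/(1-\rho))$ for $|z|\le\rho$.

Let $T$ be the Taylor polynomial of degree $n$ of $H(rw)$. The Taylor coefficients of $H$ are bounded by $1$, so $|T(w)-H(rw)|\le r^n/(1-r)\le e^{-j}$ on $\overline\DD$. Thus $|T|\le2$ on the circle, and $|T(\zeta_k)|\le2e^{-j}$ for $k\le m$. If $j\ge1+2/(1-\rho)$, we also have $|T(z)|\ge\frac12\exp(-2/(1-\rho))$. Using $T/T(z)$ in \eqref{eq:Lambda} then gives \eqref{eq:circle}. For smaller $j$ we use $\Lambda_n\le\Lambda_0$ and enlarge $C_\rho$.

Letting $m,j\to\infty$ gives convergence in probability in $\DD$. If $a_k=O(k^{-p})$, take $j=\lceil p\log n\rceil$ and let $m$ be the integer part of a small multiple of $n/\log^2n$. The right side of \eqref{eq:circle} is then $O((n/\log^2n)^{1-p/2})$, which is summable for $p>4$. The points $|z|>1$ are covered by Note \ref{N:noise}.
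\end{proof}

\begin{Note}
\label{N:power}
Summable residues are not sufficient, even with uniform random phases. Consider first a function whose only poles are the $N$th roots of unity, and take $n=N-1$ and $z=0$. Each Lagrange basis polynomial for these nodes equals $1/N$ at $0$. So \eqref{eq:S} gives $Q(\zeta_k)=-S\zeta_k/(NA_k)$, and $Q(0)=1$ becomes
$$S^{-1}=-N^{-2}\sum_k\zeta_k/A_k,\qquad\text{whence}\qquad\EE|S|^{-2}=N^{-4}\sum_k|a_k|^{-2}.$$
Now fix $1<p<3/2$. Let $N_0=0$, and let $N_1<N_2<\dots$ be powers of $2$. Let the first $N_j$ poles be the $N_j$th roots of unity, and put $a_k=N_j^{-p}\le k^{-p}$ for $N_{j-1}<k\le N_j$. For the sum of the first $N_j$ terms, $\EE|S|^{-2}\le N_j^{2p-3}\to0$. The remaining residues have total modulus at most $\sum_{i>j}N_i^{1-p}$, and $S=\Delta/\Delta'$ is almost surely continuous in the residues. If the $N_j$ grow fast enough, the error at $0$ for the full series therefore tends to infinity in probability along $n=N_j-1$.
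\end{Note}

\subsection{Gammel's Series}

Gammel's computations \cite{Gammel} concern the approximants $[n-1/n]$ at the origin of the series
$$G_\epsilon(x)=\sum_{q=2}^\infty\ \sum_{\zeta\text{ of order }q}\frac{e^{-q}+\epsilon\,e^{-3q/2}\,r_\zeta}{x-\zeta}$$
with $\epsilon=0$. The inner sum runs over the primitive $q$th roots of unity. We have added independent variables $r_\zeta$, uniform on $[-1,1]$. For $0<\epsilon\le1$ the residues remain positive, and their relative perturbation is exponentially small in $q$.

\begin{Corollary}
\label{C:gammel}
Let $0<\epsilon\le1$ and $|x|\ne1$. Then almost surely
$$\big|G_\epsilon(x)-[n-1/n]_{G_\epsilon}(x)\big|\le\exp(-n^{1/4}/10)\qquad\text{for all large }n .$$
\end{Corollary}

\begin{proof}
The function $f(z)=z^{-1}G_\epsilon(1/z)$ has the form \eqref{eq:f}. Its poles are the points $\bar\zeta$, and its residues are those of $G_\epsilon$ multiplied by $-\bar\zeta$. List the poles by increasing $q$, so that the $k$th has $q\ge\sqrt k$. Since $\EE|r_\zeta-w|^{-1/2}\le2$ for all $w$,
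$$b_k\le4\epsilon^{-1/2}e^{-q/4}\le4\epsilon^{-1/2}e^{-\sqrt k/4}.$$
For $|x|>1$ and large $n$, apply \eqref{eq:circle} at $z=1/x$ with $j=\lfloor n^{1/4}/2\rfloor$ and $m=j^2$. This gives
$$\EE|f(z)-\pi_n(z)|^{1/2}=O(e^{-j/5})=O\big(\exp(-n^{1/4}/10)\big).$$
For $0<|x|<1$ the same bound follows from Note \ref{N:noise}, and at $x=0$ the error vanishes. Markov's inequality and the Borel--Cantelli lemma finish the proof.
\end{proof}

This argument does not cover $\epsilon=0$. No proof for that case can rest only on an upper bound for the residues. Indeed, with $M_k=e^{-3k}$, the divergent series constructed in Theorem \ref{T:sure} has its poles at roots of unity, with residue at most $e^{-q}$ at a root of order $q$.

\section{Conclusions}
\label{sec:conclusions}

We have found the exact decay conditions under which Pad\'e approximants continue a class of Borel series beyond a natural boundary. Convergence for every member of the class requires faster than geometric decay (Theorem \ref{T:sure}). The failures at slower rates have two different causes. In a quasi-analytic class they depend on a fine tuning of the residues, and any admissible noise restores convergence in probability. In the other classes the expansion at infinity does not determine the function, and the failure survives noise (Theorem \ref{T:main}). The main tool is Proposition \ref{P:noise}, which bounds the nonlinear Pad\'e error by a linear extremal problem, with a constant independent of the order.

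Three questions remain open. The first is the convergence of Pad\'e for Gammel's series with no noise at all. The second is the critical power $p$ for convergence in probability when the poles lie on the circle and $a_k=O(k^{-p})$. Corollary \ref{C:circle} and Note \ref{N:power} place it between $3/2$ and $2$. The third is whether the almost sure convergence of the full sequence, proved in Theorem \ref{T:as}, extends to every quasi-analytic class.

\end{document}
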